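# Identification and Estimation of Endogenous Peer Effects in Randomized Experiments with Unrestricted Heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** I characterize the randomized experiments that can measure the effect of one unit's outcome on another's when units interact on a network through nonlinear response functions with unrestricted heterogeneity. Let $\nu$ be the largest number of disjoint indirect paths from the first unit to the second. A conventional experiment can sign the effect if and only if $\nu=0$, even when every unit has its own instrument and the effect has the same sign in all groups. Identification is restored when randomized incentives are allowed to depend on realized outcomes, and feedback of rank $\nu$ is necessary and sufficient. An explicit instrument then recovers a positively weighted average of peer effects, using arbitrarily small incentives. With $G$ groups and feedback of strength $\kappa$, the minimax mean squared error is of order $\min\{1,1/(G\kappa^{2\nu})\}$. A version of the design attains the parametric rate in a single large network.

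## 1 Introduction

When people respond to each other's behavior, a program reaches units that it never treats, and its effect at scale depends on who responds to whom. Experiments measure the reduced form of this process under weak conditions. Vazquez-Bare (2023) identifies and estimates the average direct and spillover effects of treatment assignments nonparametrically. That paper sets aside the structural parameters behind them: the *endogenous effects* of Manski (1993), through which outcomes respond to peers' outcomes. Randomized incentives identify these effects in linear models with constant coefficients (Moffitt, 2001). What they identify when a unit has several peers and responses are nonlinear and heterogeneous is much less clear.

This paper answers that question for the effect along any link of a known network, and makes three contributions. The first is a positive identification result. I consider experiments in which a unit's incentive can depend on realized outcomes, as under a joint bonus, and call the number of dimensions of this dependence the *rank* of the experiment. Conventional experiments have rank zero. Theorem 1 shows that if $r$ units block all the indirect paths from $j$ to $i$, then an experiment of rank $r$ identifies a positively weighted average of the effects of $j$'s outcome on $i$'s. No other peer effect contaminates the estimand. The result needs no functional form, no restriction on the dimension of unobservables and no large support.

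The second contribution is the converse. Let $\nu$ be the largest number of disjoint indirect paths from $j$ to $i$. Theorem 2 constructs populations in which the effect of $j$ on $i$ is positive in every group, zero in every group, or negative in every group, and which no experiment of rank below $\nu$ can tell apart. By Menger's theorem, the two results match on every network. In particular, on an undirected network, conventional experiments cannot sign the effect along any link that lies on a cycle.

The third contribution concerns estimation. Theorem 3 shows that $\nu$ also determines the minimax rate over all designs and estimators, and that a just-identified instrumental variables (IV) estimator attains it. Theorem 4 shows that many independent groups are not needed: one large network with bounded degrees suffices.

The paper relates first to the literature on structural models of interactions. Bramoullé, Djebbari and Fortin (2009) and Blume et al. (2015) give network conditions for identifying linear models. Matzkin (2008) and Berry and Haile (2018) allow nonlinear simultaneous equations with one scalar unobservable per equation. Masten (2018) allows random coefficients in linear two-equation and linear-in-means systems. Eckles, Kizilcec and Bakshy (2016) instrument peers' behavior with randomized encouragements. The closest work on network experiments is Menzel (2025), who obtains weighted averages of structural derivatives from conventional experiments under additional structural assumptions. My results show where some such assumption, or a different kind of experiment, is unavoidable.

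A second related literature studies IV with heterogeneous effects. With one endogenous variable, IV estimands are positively weighted averages (Imbens and Angrist, 1994; Angrist, Graddy and Imbens, 2000). The case $r=0$ of Theorem 1 is essentially this result. With several treatments, two-stage least squares generally mixes their effects (Kirkeboen, Leuven and Mogstad, 2016; Bhuller and Sigstad, 2024). Mediation analysis faces a similar problem (Glynn, 2012; Imai, Tingley and Yamamoto, 2013). Theorem 2 applies to every estimand, and Theorem 1 gives a remedy.

Finally, several ingredients come from other areas. Blocking sets and disjoint paths appear in the identification of homogeneous linear networks (Dankers et al., 2016; Hendrickx, Gevers and Bazanella, 2019). There, however, perturbing and observing every node identifies every link. Varying the slope of an equation recalls the demand rotations of Bresnahan (1982). The proof of Theorem 1 uses the fact that Jacobian determinants are divergences (Ball, 1977). The construction in Theorem 2 was suggested by dither modulation in information hiding (Chen and Wornell, 2001).

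Section 2 presents the model and the class of experiments. Sections 3 and 4 treat identification and estimation, and Section 5 discusses the scope of the results. All proofs are in the appendix.

## 2 Setup

Consider households with three children, each of whom can be offered a payment per hour of study. A researcher wants to know whether the eldest child's effort affects the youngest child directly, or only by way of the middle child. Paying the eldest moves both channels. Separately randomizing a payment to the middle child seems to solve the problem, and it does so when coefficients are constant. With heterogeneity, however, the indirect channel is a product of two responses within the same household, and the experiment reveals only their separate averages.

### 2.1 Notation and parameters of interest

There are $G$ groups of $n$ units. Unit $l$ has a known reference group $R_l\subseteq\{1,\dots,n\}\setminus\{l\}$, and I write $m\to l$ when $m\in R_l$. The network is the same in all groups, and it may contain links along which the effect is zero. Unit $l$ in group $g$ receives an incentive $Z_{lg}\in\mathbb R$, and outcomes solve

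$$Y_{lg}=f_{lg}(Z_{lg},Y_{R_l,g}),\qquad l=1,\dots,n. \tag{1}$$

I drop the index $g$ when possible and stack the equations as $Y=f(Z,Y)$. The Jacobian matrices of $f$ are $f_z$, which is diagonal, and $f_y$. Throughout, $\|\cdot\|$ is the $\ell_1$ norm or the matrix norm it induces, which is the largest absolute column sum.

**Assumption 1 (Responses).** *In each group $f$ is continuously differentiable. At every point, $\underline c\le\partial f_l/\partial z_l\le\bar c$ for all $l$, and $\|f_y\|\le\beta$. The constants satisfy $0<\underline c<1<\bar c$ and $0<\beta<1$.*

Thus incentives are relevant, and social influence is moderate enough for the equilibrium to be unique. Peer effects can have either sign. Placing one between $\underline c$ and $\bar c$ only fixes the units of the incentive.

**Assumption 2 (Sampling).** *The functions $f_g$ are iid across groups, and $\mathbb E\|f_g(0,0)\|^2\le M$ for a constant $M\ge 9n^2$.*

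A *population* is a distribution of $f_g$ that satisfies both assumptions. The response functions of the members of a group can be arbitrarily dependent, so common shocks and sorting into groups are allowed.

Fix a link $j\to i$. The object of interest is the endogenous effect $\partial f_i/\partial y_j$. An *indirect path* is a directed path from $j$ to $i$ with at least one intermediate unit. A set $S$ that contains neither $i$ nor $j$ is *separating* if it meets every indirect path. The set $R_i\setminus\{j\}$ is always separating.

**Definition 1 (Connectivity).** *The connectivity $\nu$ of the link is the largest number of indirect paths no two of which share an intermediate unit.*

By the directed version of Menger's (1927) theorem, applied after deleting the link, $\nu$ is also the size of the smallest separating set.

**Example 1 (Undirected networks).** When all links are reciprocal, $\nu=0$ exactly when the link lies on no cycle. On a ring, $\nu=1$. $\square$

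**Example 2 (Non-exchangeable peers).** When everyone can respond to everyone else in the group, $\nu=n-2$. $\square$

### 2.2 Experimental designs

**Definition 2 (Feedback rule).** *A rule is a continuously differentiable map $\rho:\mathbb R^n\to\mathbb R^n$ that sets $Z=\rho(Y)$. Its gain is $\sup_y\|D\rho(y)\|$ and its rank is $\max_y\operatorname{rank}D\rho(y)$. A rule with gain $\kappa$ is admissible if $\beta+\bar c\kappa<1$.*

Under an admissible rule, $y\mapsto f(\rho(y),y)$ is a contraction, and the observed outcome is its fixed point. A *design* assigns an admissible rule to each group, using external randomization and possibly the data from earlier groups. The researcher observes each group's rule and outcomes.

A rule that depends on only $r$ outcomes has rank at most $r$. Constant rules have rank zero, and I call designs that use only such rules *conventional*. They include Bernoulli, cluster and two-stage saturation designs, with binary or continuous treatments.

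**Remark 1 (Implementation).** A rule is a payment schedule, announced once. Suppose $f_l(z_l,y_{R_l})$ maximizes a smooth, strictly concave payoff $v_l(y_l,y_{R_l})+z_ly_l$ over $y_l$. Pay unit $l$ the amount $\int_0^{y_l}\rho_l(s,y_{-l})\,ds$. Its first-order condition becomes $y_l=f_l(\rho_l(y),y_{R_l})$. Its payoff remains strictly concave, because $\partial^2v_l/\partial y_l^2\le-1/\bar c$ and $\kappa<1/\bar c$. The fixed point above is therefore the unique pure-strategy Nash equilibrium. Each group takes part in the experiment only once. $\square$

## 3 Identification

The weakest form of identification one can ask for is the sign of an effect that has the same sign for everyone.

**Definition 3 (Signing a link).** *A design signs the link if the data always have different distributions under a population in which $\partial f_i/\partial y_j>0$ everywhere in all groups and under one in which $\partial f_i/\partial y_j<0$ everywhere in all groups.*

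Any design that identifies a positively weighted average of the effects signs the link.

### 3.1 A feedback instrument

Let $S$ be a separating set with $r$ elements. Let $R=(j,S)$, with $j$ listed first, and let $k=r+1$. Choose $\bar z>0$ and $0<\kappa\le\bar z/2$ with $\beta+\bar c\kappa<1$. For each group, draw $\zeta$ uniformly on $[-\bar z,\bar z]^k$ and, independently, a $k\times r$ matrix $B$ of independent fair signs. Assign

$$Z_R=\zeta-\frac{\kappa}{k}\,B\tanh(Y_S),\qquad Z_l=0\ \text{ for } l\notin R, \tag{2}$$

where $\tanh$ is applied to each element. This rule has rank at most $r$ and gain at most $\kappa$. No incentive exceeds $2\bar z$ in absolute value, and $\bar z$ can be as small as desired.

Let $\varphi$ be a twice continuously differentiable probability density supported in $[-\bar z/2,\bar z/2]^k$. Define the scalar instrument

$$Q=-\frac{(2\bar z)^k}{r!}\Big(\frac{k}{\kappa}\Big)^{r}\det\big[\nabla\varphi(Z_R),\,B\big]. \tag{3}$$

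For $v\in\mathbb R^k$, let $y(v)$ be the group's potential outcome when $R$ receives the constant incentives $v$ and the other units receive zero. Define

$$w(v)=\varphi(v)\,\det\big(Dy_R(v)\big)\prod_{s\in S}\tanh'(y_s(v)).$$

**Lemma 1 (Exact orthogonality).** *Under Assumption 1, $w(v)>0$ whenever $\varphi(v)>0$. Under design (2), for every continuously differentiable $F:\mathbb R^k\to\mathbb R$,*

$$\mathbb E\big[Q\,F(Y_R)\,\big|\,f\big]=\int w(v)\,\frac{\partial F}{\partial y_j}\big(y_R(v)\big)\,dv .$$

The lemma holds group by group, so $F$ can be specific to the group. It says that $Q$ is uncorrelated with every smooth function of $Y_S$, although the researcher neither controls $Y_S$ nor knows how it responds to incentives.

The reason is a change of variables. The Jacobian of the map from $Z_R$ to $\zeta$ is a polynomial in $B$. Its leading coefficients are $r\times r$ minors of the group's own matrix of reduced-form effects. Feedback therefore reveals the within-group products of responses that were missing in the household example.

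Now define $\delta(v)$ as the derivative of $i$'s outcome with respect to $j$'s outcome at $y(v)$, holding $Y_S$ fixed and letting the units outside $R$ adjust. Since $S$ is separating, this effect operates only through the link.

**Theorem 1 (Local average peer effect).** *Under Assumptions 1 and 2 and design (2), $\mathbb E[QY_j]>0$ and*

$$\gamma:=\frac{\mathbb E[QY_i]}{\mathbb E[QY_j]}=\frac{\mathbb E\int w(v)\,\delta(v)\,dv}{\mathbb E\int w(v)\,dv}.$$

*Moreover,*

$$\delta(v)=\mu(v)\,\frac{\partial f_i}{\partial y_j}\big(0,y_{R_i}(v)\big),\qquad \frac1{1+\beta}\le\mu(v)\le\frac1{1-\beta}.$$

*The factor $\mu$ equals one if $S=R_i\setminus\{j\}$, or if no directed cycle passes through $i$.*

The factor $\mu$ is the echo of $i$'s response returning to $i$. It never changes the sign of the effect. The determinant in $w$ measures the volume of peer outcomes that the incentives can reach in a group, and plays the role of the compliance weight. The estimand does not depend on $\kappa$.

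**Remark 2 (Contextual effects).** Suppose a separate program is randomized independently of (2), and that each $f_l$ depends arbitrarily on the group's program assignments. Theorem 1 then applies conditional on those assignments. It separates endogenous effects from the program's contextual effects without specifying a treatment rule for the latter. $\square$

**Remark 3 (Imperfect compliance).** Let $Y_R$ be continuous take-up levels that are chosen strategically, and let a later outcome be a heterogeneous function $F(Y_R)$ with bounded derivatives and integrable $F(0)$. By Lemma 1, the IV coefficient of this outcome on $Y_j$, with instrument $Q$, is a positively weighted average of $\partial F/\partial y_j$. The effects of the other members' take-up receive exactly zero weight. $\square$

### 3.2 Designs of lower rank

The next result shows that the feedback in (2) cannot be reduced below the size of the smallest separating set.

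**Theorem 2 (Observational equivalence).** *For any network and any link $j\to i$ with connectivity $\nu$, there are constants $\tau_0>0$ and $C$, and populations $\mathsf P_\tau$ for $|\tau|\le\tau_0$, with the following properties.*

*(a) Under $\mathsf P_\tau$, in every group and at every point, $\partial f_i/\partial y_j$ has the sign of $\tau$, and all other peer effects are nonnegative.*

*(b) Under every admissible rule of rank less than $\nu$, the distribution of $(Z,Y)$ does not depend on $\tau$. It coincides with the distribution generated by a linear model with constant coefficients and iid errors.*

*(c) Under every admissible rule with gain at most $\kappa$, the densities $p_\tau$ of $Y$ satisfy $|p_\tau/p_0-1|\le C|\tau|\kappa^\nu$.*

Part (b) holds for all values of the incentives, so unbounded support does not help. Strategic complementarity along the other links does not help either. No specification test based on such an experiment can detect the problem, since the data fit a homogeneous linear model exactly.

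**Example 3 (Three units).** Consider the links $j\to1$, $1\to i$ and $j\to i$, so $\nu=1$. The following simplified version of the construction can be checked directly. Let $L$ be the logistic distribution function, $\lambda=L'$ and $u_l=y_l-z_l$. Each group draws independent uniform variables $U_j,U_1,U_i$ on $(0,1)$ and a uniform angle $\theta$. For small $a>0$ and $|\tau|\le a^2$, define the responses by

$$\begin{aligned}
U_j&=L(u_j),\\
U_1&=L(u_1)+a\lambda(u_1)\tanh(y_j)\sin(y_1+\theta),\\
U_i&=L(u_i)-\tau\lambda(u_i)\{\tanh(y_j)-(2/a)\cos(y_1+\theta)\}.
\end{aligned}$$

The effect of $y_j$ on $y_i$ has the sign of $\tau$ in every group. The system is triangular. Given $z$ and $\theta$, the density of $Y$ is therefore the product of the derivatives of the three right-hand sides with respect to the own outcomes. Averaging this product over $\theta$ gives

$$\lambda(u_j)\lambda(u_1)\big\{\lambda(u_i)-\tau\lambda'(u_i)\tanh(y_j)+\tau\lambda'(u_i)\tanh(y_j)\big\}=\lambda(u_j)\lambda(u_1)\lambda(u_i).$$

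The data show no spillovers at all. Unit 1 transmits $j$'s outcome through an oscillation whose phase is shared with $i$ but hidden from the researcher, and this cancels the direct effect. $\square$

The general proof sends such a signal along $\nu$ disjoint paths. It combines the paths by inclusion and exclusion, so that the signal can be detected only by acting on all of them at once.

**Corollary 1 (Rank condition).** *Some design whose rules have rank at most $r$ signs the link $j\to i$ if and only if $r\ge\nu$. In particular, some conventional experiment signs the link if and only if it is the only directed path from $j$ to $i$.*

## 4 Estimation and inference

Take a smallest separating set, so that $r=\nu$, and fix $\bar z$ and $\varphi$. The estimand $\gamma=\gamma(\mathsf P)$ is then a fixed functional of the population, and $|\gamma|\le\beta/(1-\beta)$. Under design (2), let

$$\hat\gamma=\frac{\sum_{g}Q_gY_{ig}}{\sum_{g}Q_gY_{jg}},$$

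truncated at $\pm\beta/(1-\beta)$, and set it to zero if the denominator vanishes.

For fixed $\kappa$, this is a just-identified IV estimator with a bounded instrument. By the central limit theorem, the untruncated ratio is asymptotically normal with variance $\mathbb E[Q^2(Y_i-\gamma Y_j)^2]/(G\,\mathbb E[QY_j]^2)$, which can be estimated in the usual way. The next result shows how precision depends on the strength of the feedback, and that no other design does better.

**Theorem 3 (Minimax rate).** *There are constants $0<C_1\le C_2<\infty$ such that, for all $G\ge1$ and all $0<\kappa\le\min\{\bar z/2,(1-\beta)/(2\bar c)\}$,*

$$C_1\min\Big\{1,\frac1{G\kappa^{2\nu}}\Big\}\le\inf\ \sup_{\mathsf P}\ \mathbb E\big[(\tilde\gamma-\gamma(\mathsf P))^2\big]\le C_2\min\Big\{1,\frac1{G\kappa^{2\nu}}\Big\}.$$

*The infimum is over all estimators $\tilde\gamma$ and all designs whose rules have gain at most $\kappa$, of any rank. Design (2) and $\hat\gamma$ attain the upper bound. If the rules must have rank less than $\nu$, the minimax risk is at least $C_1$ for every $G$.*

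Each additional disjoint path thus multiplies the required number of groups by a factor of order $\kappa^{-2}$. The constants depend on the network, $\bar z$, $\varphi$ and the bounds in Assumptions 1 and 2.

### 4.1 A single large network

Now let there be one group of $n$ units with fixed response functions, so that all randomness comes from the design.

**Assumption 3 (Bounded network).** *Each unit has between one and $\Delta$ peers and belongs to at most $\Delta$ reference groups. Outcomes are at most $\bar y$ in absolute value whenever all incentives are at most $2\bar z$ in absolute value.*

For each $i$, select a peer $j(i)\in R_i$. Let $S_i=R_i\setminus\{j(i)\}$, $k_i=|R_i|$ and $\mathcal L=\bigcup_i(R_i\times S_i)$. Draw independent fair coins $D_l\in\{0,1\}$, uniform variables $\zeta_l$ on $[-\bar z,\bar z]$, and fair signs $\varepsilon_{lm}$ for $(l,m)\in\mathcal L$. Assign

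$$Z_l=\zeta_l-\frac{\kappa}{\Delta^2}D_l\sum_{m:(l,m)\in\mathcal L}\varepsilon_{lm}\tanh(Y_m),\qquad 0<\kappa\le\min\Big\{\frac{\bar z}2,\frac{1-\beta}{3\bar c}\Big\}. \tag{4}$$

Let $B_i=(\varepsilon_{lm})_{l\in R_i,\,m\in S_i}$, with $j(i)$ listed first, and define

$$V_i=\zeta_{R_i}-\frac\kappa{\Delta^2}B_i\tanh(Y_{S_i}),\qquad I_i=2^{k_i+1}(1-D_i)\prod_{l\in R_i}D_l .$$

Let $Q_i$ be $I_i$ times the expression in (3), with $(Z_R,B,k,r,\kappa)$ replaced by $(V_i,B_i,k_i,k_i-1,k_i\kappa/\Delta^2)$. Use one fixed density $\varphi$ for each dimension. Finally, let

$$\hat\gamma_n=\frac{\sum_iQ_iY_i}{\sum_iQ_iY_{j(i)}},\qquad\gamma_n=\frac{\sum_i\mathbb E[Q_iY_i]}{\sum_i\mathbb E[Q_iY_{j(i)}]}.$$

**Theorem 4 (One network).** *Under Assumptions 1 and 3 and design (4), $\gamma_n$ is an average of the derivatives $\partial f_i/\partial y_{j(i)}$, over units and evaluation points, with nonnegative weights. Every unit receives positive total weight. There is a constant $C$, depending only on $(\bar z,\varphi,\kappa,\Delta,\bar y,\beta,\underline c,\bar c)$, such that*

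$$\mathbb P\big[|\hat\gamma_n-\gamma_n|>Cx/\sqrt n\big]\le4e^{-x^2}\qquad\text{for all }0<x\le\sqrt n/C .$$

Every outcome may depend on every assignment, and no condition is placed on the geometry of the network beyond its degrees.

## 5 Discussion

The results have two implications for practice. First, conventional experiments remain well suited to reduced-form spillovers. But when indirect paths are present, an estimate of the endogenous effect along a link relies on restrictions on responses, even for its sign. Randomizing a separate instrument for every unit does not remove this reliance. Second, the reliance can be removed at the design stage. The network shows which outcomes the incentives should depend on, and Theorem 3 gives the cost in sample size.

The analysis has limits. It requires continuous outcomes, a unique equilibrium under complete information, and incentives that enter only their recipient's equation. The last condition excludes income effects of the experimental payments. Theorem 2 exhibits data distributions under which the sign is not identified, but it does not say that every data distribution is uninformative. It also does not apply when units are known to respond only to a given scalar index of peers' outcomes, in which case there is a single endogenous variable. Binary choices, multiple equilibria, and sharp bounds for designs of insufficient rank remain open.

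## Appendix A. Technical Lemmas

The following two facts are proved in Appendix C. In Lemma 2, and in the proof of Lemma 1, $f_l$ may depend on any outcomes, including $y_l$. Only the derivative bounds in Assumption 1 are used.

**Lemma 2.** *Under Assumption 1, the solution $Y(z)$ of $y=f(z,y)$ is unique and continuously differentiable. In addition:*

*(i) $\|Y(z)\|\le(\|f(0,0)\|+\bar c\|z\|)/(1-\beta)$.*

*(ii) For every set $R$ of $k$ units, $\|\partial Y_R/\partial z_R\|\le\bar c/(1-\beta)$ and*

$$\{\underline c(1-\beta)\}^k\le\det(\partial Y_R/\partial z_R)\le\{\bar c/(1-\beta)\}^k.$$

*(iii) If $\|P\|\le\beta$, the diagonal elements of $(I-P)^{-1}$ lie in $[1/(1+\beta),1/(1-\beta)]$.*

**Lemma 3.** *Let $B$ be a $k\times r$ matrix of independent fair signs, with $k=r+1$. For any $x\in\mathbb R^k$, any $r\times k$ matrix $N$ and any scalar $t$,*

$$\mathbb E\big[\det[x,B]\,\det(I_r+tNB)\big]=r!\,t^r\det[x,N'].$$

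## Appendix B. Proofs of Main Results

**Proof of Lemma 1.** Positivity of $w$ follows from Lemma 2(ii).

Condition on $f$. Write $t=\kappa/k$, $X(v)=y_R(v)$ and $W(v)=\tanh(y_S(v))$. The realized $Z_R$ solves

$$\zeta=v+tBW(v),$$

and $Y_R=X(Z_R)$. The map $v\mapsto tBW(v)$ has Lipschitz constant at most $\kappa\bar c/(1-\beta)<1$. Hence $v\mapsto\zeta$ is a diffeomorphism of $\mathbb R^k$, with positive Jacobian

$$\det(I_k+tB\,DW)=\det(I_r+t\,DW\,B).$$

If $\nabla\varphi(v)\ne0$, then $|\zeta_l|\le\bar z/2+tr\le\bar z$ for all $l$. So the integral over $\zeta$ in the expectation below can be extended from $[-\bar z,\bar z]^k$ to $\mathbb R^k$. Changing variables and applying Lemma 3,

$$\mathbb E\big[\det[\nabla\varphi(Z_R),B]\,F(Y_R)\big]=\frac{r!\,t^r}{(2\bar z)^k}\int F(X)\det[\nabla\varphi,\nabla W_1,\dots,\nabla W_r]\,dv .$$

For any compactly supported $C^1$ function $h$, we have $\int\det[\nabla h,\nabla W_1,\dots,\nabla W_r]\,dv=0$. This is Stokes' theorem for smooth functions, and it extends to $C^1$ functions by mollification. Taking $h=\varphi\cdot(F\circ X)$ gives

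$$\mathbb E[QF(Y_R)]=\int\varphi\,\det[\nabla(F\circ X),\nabla W_1,\dots,\nabla W_r]\,dv .$$

Now $\nabla(F\circ X)=\sum_{l\in R}(\partial F/\partial y_l)\nabla X_l$, and the last $r$ columns are $\tanh'(y_s)\nabla X_s$ for $s\in S$. Only the term $l=j$ contributes to the determinant, which gives the result. $\square$

**Proof of Theorem 1.** Let $\mathcal V$ consist of $i$ and all units from which $i$ can be reached by a directed path that avoids $R$. Every peer of a unit in $\mathcal V$ belongs to $\mathcal V\cup R$. Also, $i$ is the only unit in $\mathcal V$ that has $j$ as a peer, since otherwise some indirect path would miss $S$.

Units in $\mathcal V$ receive zero incentives. For any value of $y_R$, their equations form a contraction in $y_{\mathcal V}$. The solution is a $C^1$ function of $y_R$, so $Y_i=F(Y_R)$ for a group-specific $C^1$ function $F$. By implicit differentiation,

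$$\delta=\frac{\partial F}{\partial y_j}=\big[(I-(f_y)_{\mathcal V\mathcal V})^{-1}\big]_{ii}\,\frac{\partial f_i}{\partial y_j}.$$

The first factor is $\mu$, and Lemma 2(iii) gives its bounds. If $S=R_i\setminus\{j\}$, then $\mathcal V=\{i\}$ and $\mu=1$. If no cycle passes through $i$, the Neumann series gives $\mu=1$.

Apply Lemma 1 to this $F$ and to the function $y_R\mapsto y_j$, and average over groups. The expectations exist by Lemma 2(i) and Assumption 2, because $Q$ and $Z$ are bounded. $\square$

**Proof of Theorem 2.**

*Step 1: the populations.* Fix $\nu$ indirect paths with no intermediate unit in common. Relabel the intermediate units $1,\dots,q$, path by path and in the order in which they are traversed. Set $i=q+1$ and $j=q+2$. Let $A_{lm}=1$ if $m$ immediately precedes $l$ on one of these paths, and $A_{lm}=0$ otherwise. In particular, $A_{ij}=0$. Define

$$b=\frac{\beta}{2(\nu+1)},\qquad u=y-z-bAy .$$

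Let $L$ be the logistic distribution function and $\lambda=L'=L(1-L)$, so that $|\lambda'|\le\lambda$.

Each group draws the following, all independently:

- $U_1,\dots,U_n$, uniform on $(0,1)$;
- $\theta_1,\dots,\theta_q$, uniform on $[0,2\pi)$;
- a set $T$, uniform among the nonempty subsets of the $\nu$ paths.

Call an intermediate unit *active* if its path is in $T$, and let $q_T$ be the number of active units. For active $l$, define

$$\xi_l=\lambda(u_l)\sin(y_l+\theta_l),\qquad\psi_l=2\cos(y_l+\theta_l),\qquad h_l=x_l\,\xi_l .$$

Here $x_l=\psi_{l-1}$ if $l$ is not the first intermediate unit on its path. If $l$ is the first intermediate unit on the lowest-numbered path in $T$, then $x_l=\tanh(y_j)$. Otherwise $x_l=1$. Let

$$h_i=\lambda(u_i)\prod_l\psi_l,$$

where the product is over the last intermediate units of the paths in $T$. For a small constant $a>0$, and for $|\tau|\le\tau_0:=a^{q+1}$, set

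$$\begin{aligned}
H_l&=L(u_l)+a\,h_l&&\text{for active }l,\\
H_i&=L(u_i)-\tau\big\{\lambda(u_i)\tanh(y_j)+(-1)^{|T|}(2^\nu-1)\,a^{-q_T}h_i\big\},\\
H_l&=L(u_l)&&\text{for all other }l.
\end{aligned}$$

If $\nu=0$, then $q=0$, and $T$ and the term with $h_i$ are omitted. Each $H_l$ depends only on $(z_l,y_l,y_{R_l})$. Define $f_l$ as the solution for $y_l$ of $H_l=U_l$. This defines $\mathsf P_\tau$.

*Step 2: the assumptions and part (a).* We can write $H_l=L(u_l)+\lambda(u_l)g_l(y)$, where $g_l$ and its first derivatives are $O(a)$ uniformly. Therefore

$$\frac{\partial H_l}{\partial y_l}=\lambda(u_l)\{1+O(a)\},\qquad\frac{\partial H_l}{\partial z_l}=-\lambda(u_l)\{1+O(a)\},$$

$$\frac{\partial H_l}{\partial y_m}=-\lambda(u_l)\{b+O(a)\}\ \text{ if }A_{lm}=1,\qquad\frac{\partial H_i}{\partial y_j}=-\tau\lambda(u_i)\tanh'(y_j).$$

All other derivatives vanish. For small $a$, $H_l$ increases strictly from 0 to 1 as $y_l$ ranges over $\mathbb R$, so $f_l$ is well defined and smooth. Its slope in $z_l$ is $1+O(a)$, the peer effects along the paths are $b+O(a)>0$, and

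$$\frac{\partial f_i}{\partial y_j}=\tau\tanh'(y_j)\{1+O(a)\}. \tag{5}$$

Since $\|bA\|\le\beta/2$, Assumption 1 and part (a) hold for small $a$.

If $|g_l|\le1/2$, then

$$|L^{-1}(H_l)-u_l|=\Big|\log\frac{1+(1-L(u_l))g_l}{1-L(u_l)g_l}\Big|\le\log3 .$$

Hence $|f_l(0,0)|\le|L^{-1}(U_l)|+\log3$. The logistic variance is $\pi^2/3$, so $\mathbb E\|f(0,0)\|^2\le n^2(\pi/\sqrt3+\log3)^2\le9n^2$. Thus Assumption 2 holds.

*Step 3: the density of the data.* Fix an admissible rule $\rho$ and condition on $(\theta,T)$. For each $U\in(0,1)^n$, the equilibrium is the unique solution of $H(\rho(y),y)=U$. So $y\mapsto H(\rho(y),y)$ is a $C^1$ bijection from $\mathbb R^n$ onto $(0,1)^n$. Its Jacobian matrix is

$$\operatorname{diag}(\partial H_l/\partial y_l)\,(I-f_y-f_zD\rho).$$

The determinant of this matrix is positive, and it is the conditional density of $Y$.

I use differential forms in the $2n$ variables $(z,y)$ to keep track of this determinant. Let

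$$\Omega_\tau=\mathbb E_{\theta,T}\,[dH_1\wedge\dots\wedge dH_n].$$

Then $p_\tau(y)\,dy_1\wedge\dots\wedge dy_n$ is obtained from $\Omega_\tau$ by substituting $z=\rho(y)$ and $dz=D\rho(y)\,dy$.

*Step 4: averaging over the angles.* Write $\alpha_l=\lambda(u_l)\,du_l=dL(u_l)$ and $\eta_l=\lambda(u_l)\,dy_l$. Condition on $T$ and expand the wedge product by multilinearity.

For active $l$, the angle $\theta_l$ appears only in $h_l$ and in the function $h$ of the next unit on the path. Each of these, and its differential, has mean zero in $\theta_l$. So a term has mean zero unless it contains both or neither. All active paths end at $i$. Hence a surviving term contains either $dh_i$ together with every active $dh_l$, or none of them.

To evaluate the first kind of term, let $x$ be a function and $\Theta$ a form, neither depending on $\theta_l$. We have

$$d(x\xi_l)\wedge d(\psi_l\Theta)=d\{x\xi_l\,d(\psi_l\Theta)\},\qquad\mathbb E_{\theta_l}[\xi_l\psi_l]=0,\qquad\mathbb E_{\theta_l}[\xi_l\,d\psi_l]=-\eta_l .$$

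Using also $d\alpha_l=0$, we obtain the two identities

$$\mathbb E_{\theta_l}\big[d(x\xi_l)\wedge d(\psi_l\Theta)\big]=-d(x\,\eta_l\wedge\Theta),\qquad\alpha_l\wedge d\Theta=-d(\alpha_l\wedge\Theta). \tag{6}$$

For any set $T$ of paths, including the empty set, let $\Xi_T=\omega_1\wedge\dots\wedge\omega_q$. Here $\omega_l=\eta_l$ if $l$ lies on a path in $T$, and $\omega_l=\alpha_l$ otherwise. Let $e_l=h_l$ for active $l$, and $e_l=L(u_l)$ for inactive $l\le q$.

Starting from $dh_i$, apply (6) for $l=q,q-1,\dots,1$. Use the first identity when $l$ is active and the second when it is not. When an active $l$ is reached, its successor has already contributed the factor $\psi_l$, and $\theta_l$ does not appear in $e_1,\dots,e_{l-1}$. That step removes $\psi_l$ and introduces $x_l\eta_l$. At the end, the only remaining scalar factors are $\lambda(u_i)$ and one copy of $\tanh(y_j)$. Therefore

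$$\mathbb E_\theta\,[de_1\wedge\dots\wedge de_q\wedge dh_i]=(-1)^q\,d\{\lambda(u_i)\tanh(y_j)\,\Xi_T\}.$$

The second identity in (6) also gives

$$\alpha_1\wedge\dots\wedge\alpha_q\wedge d\{\lambda(u_i)\tanh(y_j)\}=(-1)^q\,d\{\lambda(u_i)\tanh(y_j)\,\Xi_\emptyset\}.$$

In the expansion, the first of these two terms carries a factor $a^{q_T}$ from the active units, which cancels the factor $a^{-q_T}$ in $H_i$. Averaging over the $2^\nu-1$ values of $T$ yields $\Omega_0=\alpha_1\wedge\dots\wedge\alpha_n$ and

$$\Omega_\tau-\Omega_0=-\tau(-1)^q\,d\Big\{\lambda(u_i)\tanh(y_j)\sum_{T}(-1)^{|T|}\Xi_T\Big\}\wedge\alpha_{q+2}\wedge\dots\wedge\alpha_n, \tag{7}$$

where the sum now includes $T=\emptyset$.

*Step 5: counting the factors $dz$.* For path $p$, let $du^{(p)}$ and $dy^{(p)}$ be the ordered wedge products of $du_l$ and of $dy_l$ over its intermediate units. The alternating sum in (7) factors as

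$$\sum_T(-1)^{|T|}\Xi_T=\Big(\prod_{l\le q}\lambda(u_l)\Big)\Psi,\qquad\Psi=\bigwedge_{p=1}^{\nu}\big(du^{(p)}-dy^{(p)}\big).$$

The form $\Psi$ has constant coefficients. So (7) equals

$$\pm\tau\Big(\prod_{l\ge q+2}\lambda(u_l)\Big)\,d\Big\{\tanh(y_j)\prod_{l\le q+1}\lambda(u_l)\Big\}\wedge\Psi\wedge du_j\wedge du_{q+3}\wedge\dots\wedge du_n. \tag{8}$$

If $dy_j$ and all the $dz_l$ are set to zero, the forms $du_l$ along a path are a unit triangular transformation of the forms $dy_l$ along that path. In that case $du^{(p)}=dy^{(p)}$. Hence every monomial in $du^{(p)}-dy^{(p)}$ contains $dy_j$ or some $dz_l$. Since $du_j=dy_j-dz_j$, we have $dy_j\wedge du_j=dz_j\wedge du_j$. So $dy_j$ can be replaced by $dz_j$ throughout $\Psi$ in (8).

It follows that every monomial in (8) contains at least $\nu$ factors $dz$. Because $|\lambda'|\le\lambda$, its coefficient is at most $C|\tau|\prod_{l\le n}\lambda(u_l)$ in absolute value.

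After the substitution $dz=D\rho\,dy$, a monomial with $s$ factors $dz$ becomes, up to sign, an $s\times s$ minor of $D\rho$ times $dy_1\wedge\dots\wedge dy_n$. If the rank of $\rho$ is less than $\nu$, all these minors vanish. Then

$$p_\tau(y)=p_0(y)=\det(I-bA-D\rho(y))\prod_l\lambda(u_l).$$

This is the density generated by $Y=Z+bAY+\epsilon$ with iid logistic errors $\epsilon$. Since $Z=\rho(Y)$, part (b) follows.

For part (c), admissibility implies that the gain is below $1-\beta$. The minors are thus at most $\kappa^\nu$ in absolute value. Also $\|bA+D\rho\|\le1-\beta/2$, so $\det(I-bA-D\rho)\ge(\beta/2)^n$. Therefore $|p_\tau-p_0|\le C|\tau|\kappa^\nu p_0$. $\square$

**Proof of Corollary 1.** If $r\ge\nu$, use design (2) with a separating set of size $\nu$. By Theorem 1, $\mathbb E[QY_i]$ has the common sign of the effects.

If $r<\nu$, Theorem 2(b) shows that, given any available rule, a group's outcomes have the same distribution under $\mathsf P_{\tau_0}$ and $\mathsf P_{-\tau_0}$. By induction over groups, so does the whole sample. $\square$

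**Proof of Theorem 3.** By Markov's inequality and Lemma 2(i), there is a constant $K$ such that, in every population, the event $\sup_{\varphi(v)>0}\|y(v)\|\le K$ has probability at least $1/2$. Together with Lemma 2(ii), this gives constants $w_0$ and $w_1$ such that, for all populations,

$$0<w_0\le\bar w:=\mathbb E\int w(v)\,dv\le w_1 .$$

*Upper bound.* Let

$$\hat w=\frac1G\sum_gQ_gY_{jg},\qquad\hat e=\frac1G\sum_gQ_g(Y_{ig}-\gamma Y_{jg}).$$

Their means are $\bar w$ and zero. Since $|Q|\le C\kappa^{-\nu}$ and $\mathbb E\|Y\|^2\le C$, both have variance at most $C/(G\kappa^{2\nu})$. On the event $\hat w\ge\bar w/2$, we have $|\hat\gamma-\gamma|\le2|\hat e|/w_0$. By Chebyshev's inequality, the complement has probability at most $C/(G\kappa^{2\nu})$. The error never exceeds $2\beta/(1-\beta)$. These three facts give the bound.

*Lower bound.* We have $\gamma(\mathsf P_0)=0$. For $\tau>0$, Equation (5), the bound $\mu\ge1/(1+\beta)$ and the event above give $\gamma(\mathsf P_\tau)\ge c\tau$ for a constant $c>0$.

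By Theorem 2(c), the $\chi^2$ divergence between the outcome distributions of one group under $\mathsf P_\tau$ and $\mathsf P_0$ is at most $C^2\tau^2\kappa^{2\nu}$, given any rule. The same bound holds for the Kullback–Leibler divergence. By the chain rule, the divergence for the whole sample is at most $GC^2\tau^2\kappa^{2\nu}$ under any design.

If two distributions have Kullback–Leibler divergence at most $d$, every test between them has an error probability of at least $e^{-d}/4$ under one of them (Tsybakov, 2009, Theorem 2.2). Take

$$\tau=\tau_0\min\{1,(G\kappa^{2\nu})^{-1/2}\},$$

so that $d\le C^2\tau_0^2$. Any estimator then has an error of at least $c\tau/2$, with probability at least $e^{-d}/4$, under $\mathsf P_0$ or $\mathsf P_\tau$. This gives the lower bound.

For rules of rank less than $\nu$, the divergence is zero, and the same argument applies with $\tau=\tau_0$. $\square$

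**Proof of Theorem 4.** Each unit appears in at most $\Delta^2$ pairs of $\mathcal L$ in each position. So rule (4) has gain at most $\kappa$, and each unit's feedback term is at most $\kappa$ in absolute value. Put $\beta'=\beta+\bar c\kappa$, and note that $\beta'+\bar c\kappa<1$.

Fix $i$. Condition on all design variables except $\zeta_{R_i}$ and $B_i$, and suppose $I_i\ne0$. Absorb into the response functions the variables $\zeta_l$ for $l\notin R_i$, and all feedback terms other than those involving $B_i$. The resulting system satisfies the derivative bounds of Assumption 1 with $\beta'$ in place of $\beta$. Its incentives on $R_i$ are $V_i$, and they follow design (2) with $k_i\kappa/\Delta^2\le\kappa$ in place of $\kappa$. Also $Y_i=f_i(\zeta_i,Y_{R_i})$, because $D_i=0$.

Let $w_i$ and $y(v)$ denote the weights and potential outcomes of this system. Lemma 1 gives

$$\mathbb E[Q_iY_i]=\mathbb E\Big[I_i\int w_i(v)\,\frac{\partial f_i}{\partial y_{j(i)}}\big(\zeta_i,y_{R_i}(v)\big)\,dv\Big],\qquad\mathbb E[Q_iY_{j(i)}]=\mathbb E\Big[I_i\int w_i(v)\,dv\Big].$$

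On the support of $\varphi$, the total incentives are at most $2\bar z$ in absolute value, so outcomes are bounded by $\bar y$. By Lemma 2(ii) and $\mathbb E[I_i]=1$, the second expectation is at least a constant $w_0>0$. This proves the representation of $\gamma_n$, and shows that $|\gamma_n|\le\beta$.

The blocks $(D_l,\zeta_l,(\varepsilon_{lm})_m)$ are independent across $l$. Changing one block changes one coordinate of the rule by at most $3\bar z$, uniformly in $y$. Since the equilibrium map is a contraction with modulus $\beta'$, the vector $Y$ changes by at most $3\bar z\bar c/(1-\beta')$ in $\ell_1$ norm.

The terms $Q_iY_i$ and $Q_iY_{j(i)}$ are bounded. They are functions of the blocks and outcomes of the units in $\{i\}\cup R_i$, and they are Lipschitz in those outcomes. Each unit belongs to at most $\Delta+1$ such sets. Changing one block therefore changes each of the sums $\sum_iQ_iY_i$ and $\sum_iQ_iY_{j(i)}$ by at most a constant $C_0$.

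By McDiarmid's (1989) inequality, a function of $n$ independent variables with differences bounded by $C_0$ deviates from its mean by more than $C_0x\sqrt n$ with probability at most $2e^{-2x^2}$. So, with probability at least $1-4e^{-x^2}$, both sums divided by $n$ are within $C_0x/\sqrt n$ of their means. If $C_0x/\sqrt n\le w_0/2$, this implies

$$|\hat\gamma_n-\gamma_n|\le\frac{4C_0x}{w_0\sqrt n}.$$

Take $C=4C_0/w_0$. $\square$

## Appendix C. Proofs of Technical Lemmas

**Proof of Lemma 2.** The map $y\mapsto f(z,y)$ is a contraction with modulus $\beta$. This gives existence, uniqueness and part (i). By the implicit function theorem, $DY=(I-P)^{-1}f_z$ with $P=f_y$. This gives the upper bounds in (ii), since $|\det N|\le\|N\|^k$ for a $k\times k$ matrix $N$.

For the lower bound, let $O$ be the complement of $R$. The inverse of $[(I-P)^{-1}]_{RR}$ is the Schur complement

$$N=I-P_{RR}-P_{RO}(I-P_{OO})^{-1}P_{OR}.$$

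Its determinant is $\det(I-P)/\det(I-P_{OO})$, which is positive because $\|P_{OO}\|\le\|P\|<1$. Also

$$\|N\|\le1+\beta+\frac{\beta^2}{1-\beta}=\frac1{1-\beta}.$$

So $\det(N^{-1})\ge(1-\beta)^k$. Multiplying by the determinant of $(f_z)_{RR}$ gives (ii).

For (iii), let $x$ be column $i$ of $(I-P)^{-1}$. Then

$$|x_i-1|+\|x_{-i}\|=\|Px\|\le\beta\,(|x_i|+\|x_{-i}\|).$$

Hence $|x_i-1|\le\beta|x_i|$, which is the claim. $\square$

**Proof of Lemma 3.** The determinant $\det[x,B]$ is odd in each column of $B$. Expand $\det(I_r+tNB)$ by multilinearity in its columns. Every term other than $t^r\det(NB)$ omits some column of $B$, so its product with $\det[x,B]$ has mean zero.

Let the subscript $-l$ denote deletion of row $l$. The Laplace and Cauchy–Binet formulas give

$$\det[x,B]=\sum_l(-1)^{l+1}x_l\det B_{-l},\qquad\det(NB)=\sum_l\det(N')_{-l}\,\det B_{-l}.$$

If $l\ne m$, the product $\det B_{-l}\det B_{-m}$ is odd in row $m$ and has mean zero. Expanding over permutations gives $\mathbb E[(\det B_{-l})^2]=r!$. The expectation is therefore

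$$r!\,t^r\sum_l(-1)^{l+1}x_l\det(N')_{-l}=r!\,t^r\det[x,N'].\qquad\square$$
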